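# A short proof of the classification of differential symmetry breaking operators for forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi, Kubo and Pevzner classified the conformally covariant differential operators from $i$-forms on $S^n$ to $j$-forms on $S^{n-1}$. We give a short, elementary proof of their theorem for all $n\ge3$ and all parameters, including the explicit generators. The main point is that the covariance equations contain a first-order system saying that the matrix symbol has a scalar potential. The only condition on the potential is the equation for Juhl's scalar operator.

## 1. Introduction

### The theorem

Let $n\ge3$, $m=n-1$ and $\mathbb N=\{0,1,\dots\}$. Let $G=O(n+1,1)\supset G'=O(n,1)$, with minimal parabolic subgroups $P=MAN\supset P'=M'AN'$, where $M=O(n)\times O(1)$ and $M'=O(m)\times O(1)$. As in [KKP1], consider the unnormalized principal series

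$$I(i,\lambda)_\delta=\operatorname{Ind}_P^G\big(\Lambda^i\mathbb C^n\otimes(-1)^\delta\otimes\mathbb C_\lambda\big),\qquad J(j,\nu)_\varepsilon=\operatorname{Ind}_{P'}^{G'}\big(\Lambda^j\mathbb C^m\otimes(-1)^\varepsilon\otimes\mathbb C_\nu\big),$$

where $0\le i\le n$, $0\le j\le m$, $\lambda,\nu\in\mathbb C$ and $\delta,\varepsilon\in\mathbb Z/2\mathbb Z$. These are spaces of smooth sections over $S^n\supset S^m$. Restriction to the open Bruhat cells, called the *flat picture*, identifies sections with forms on $\mathbb R^n\supset\mathbb R^m=\{x_n=0\}$. A *differential symmetry breaking operator* is a continuous $G'$-map $I(i,\lambda)_\delta\to J(j,\nu)_\varepsilon$ that does not increase supports.

Write $e(v)$ and $\iota(v)$ for exterior and interior multiplication by $v\in\mathbb C^n$, and $e_k,\iota_k$ when $v$ is the $k$-th basis vector. Let $R:\Lambda\mathbb C^n\to\Lambda\mathbb C^m$ set $dx_n=0$. We call a matrix polynomial $Q(\xi)$ the *symbol* of the operator $\alpha\mapsto(Q(\partial)\alpha)|_{x_n=0}$. Put

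$$\xi=(\eta,t)\in\mathbb R^m\times\mathbb R,\qquad s=|\eta|^2,\qquad a=\nu-\lambda,\qquad \mu=\lambda-\tfrac m2 .$$

For $a\in\mathbb N$, the symbol of Juhl's scalar operator $\widetilde{\mathbb C}_{\lambda,\nu}$ is

$$\varphi_{\lambda,\nu}=\sum_{k=0}^{\lfloor a/2\rfloor}c_k\,\frac{s^k(2t)^{a-2k}}{k!\,(a-2k)!},\qquad c_k=\frac{\Gamma(\mu+a-k)}{\Gamma(\mu+\lceil a/2\rceil)}. \tag{1}$$

Each $c_k$ is a polynomial in $\mu$, and $c_{\lfloor a/2\rfloor}=1$. Below, $\varphi=\varphi_{\lambda,\nu}$, and $\nabla\varphi$ is its gradient in $\xi$.

**Theorem** ([KKP1, Theorems 3.1 and 4.1]). *The space of differential symmetry breaking operators $I(i,\lambda)_\delta\to J(j,\nu)_\varepsilon$ is nonzero if and only if $a\in\mathbb N$, $\varepsilon-\delta\equiv a \pmod 2$, and one of the following cases holds. It is then one-dimensional, and is spanned by the operator with the symbol shown.*

| Case | Degrees | Further condition | Symbol |
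|---|---|---|---|
| 1 | $j=i$ | none | $R\,[(\nu-i)\varphi-e(\xi)\iota(\nabla\varphi)]$ |
| 2 | $j=i-1$ | none | $R\iota_n[(\nu-n+i)\varphi-\iota(\xi)e(\nabla\varphi)]$ |
| 3 | $j=i+1$, $1\le i\le n-2$ | $(\lambda,\nu)=(i,i+1)$ | $R\,e(\xi)$ |
| 3′ | $(i,j)=(0,1)$ | $-\lambda\in\mathbb N$, $\nu=1$ | $\varphi_{\lambda,0}\,R\,e(\xi)$ |
| 4 | $j=i-2$, $2\le i\le n-1$ | $(\lambda,\nu)=(n-i,n-i+1)$ | $R\iota_n\iota(\xi)$ |
| 4′ | $(i,j)=(n,n-2)$ | $-\lambda\in\mathbb N$, $\nu=1$ | $\varphi_{\lambda,0}\,R\iota_n\iota(\xi)$ |

*In Case 1 the symbol is replaced by $\varphi R$ if $a=0$ or $i=0$. In Case 2 it is replaced by $\varphi R\iota_n$ if $a=0$ or $i=n$.*

The generators in Cases 1 and 2 are written differently in [KKP1]. Section 5 checks that they agree with ours.

### Previous proofs

The case $i=j=0$ is due to Juhl [J]. It has a short proof by Kobayashi's F-method [KØSS, KP].

I know of two proofs of the classification for forms: the monograph of Kobayashi, Kubo and Pevzner [KKP2], and, in Lie algebra form, the memoir of Fischmann, Juhl and Somberg [FJS]. Both works contain much besides the classification. Both use the F-method to obtain an overdetermined system of ordinary differential equations, which they solve through identities among Gegenbauer polynomials.

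Kobayashi [K1] later gave a simpler construction of the operators in Cases 1 and 2, as residues of integral operators. Fischmann, Ørsted and Somberg [FØS] obtained further formulas from Bernstein–Sato identities. These constructions do not show that the list is complete. The classification of all symmetry breaking operators on forms quotes the theorem [KS, Fact 3.22]. The recent stability theorem of [K2] transports a multiplicity from a base point through a region of nonsingular parameters, and needs the value at the base point as input.

### What is new

The theorem is not new, and neither are the reductions in Section 2. The passage to symbols is the F-method, and Hodge duality and the reduction to three scalar unknowns are used in [KKP2, FJS]. We include their short proofs.

What is new is the derivation and solution of the equations, which is the long part of the earlier proofs.

* One product rule gives the whole system, without matrix entries. We express it through four first-order quantities $X,Y,Z,W$.
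* The equations $X=Y=Z=0$ say that the three unknowns are multiples of one polynomial and of its two partial derivatives. Then $W=0$ is the scalar equation for that polynomial, and the remaining equations follow by differentiating it. The top degree $j=m$ needs a few more lines.
* This gives the gradient formulas in Cases 1 and 2, which I have not seen elsewhere.

The proof in Sections 2–4 uses no identities between special functions, no analytic continuation and no Verma modules. Apart from the standard form of the conformal action, its inputs are Frobenius reciprocity, Schur's lemma, and the description of distributions supported at a point. The factorization identities of [KKP1, §5] are a separate result and are not treated here.

## 2. Standard reductions

### Symbols

Put $\sigma_{kl}=e_k\iota_l-e_l\iota_k$. We recall how $P$ acts in the flat picture. An element $(B,b)\in M$ sends $\alpha(x)$ to $b^\delta B\alpha(bB^{-1}x)$. The group $A$ acts by $\alpha(x)\mapsto r^\lambda\alpha(rx)$, $r>0$. The Lie algebra of $N$ acts by the weighted Lie derivatives along the vector fields $V_k=2x_k\sum_l x_l\partial_{x_l}-|x|^2\partial_{x_k}$:

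$$K_k=\operatorname{Lie}_{V_k}+2(\lambda-i)x_k=V_k+2\lambda x_k+2\sum_{l=1}^n x_l\sigma_{kl}.$$

The subgroup $N'$ corresponds to $k\le m$. From now on, $\partial_k$ and $\Delta=\sum_{l\le n}\partial_l^2$ act in the variable $\xi$.

**Lemma 1.** *Nonzero differential symmetry breaking operators can exist only if $a\in\mathbb N$ and $\varepsilon-\delta\equiv a\pmod2$. In that case, taking symbols identifies these operators with the $O(m)$-equivariant polynomials $Q:\mathbb R^n\to\operatorname{Hom}(\Lambda^i\mathbb C^n,\Lambda^j\mathbb C^m)$ that are homogeneous of degree $a$ and satisfy*

$$2(\nu-1)\partial_kQ-\xi_k\Delta Q+2\sum_{l=1}^n(\partial_lQ)\sigma_{kl}=0\qquad(1\le k\le m). \tag{2}$$

*Proof.* By Frobenius reciprocity, continuous $G'$-maps $T$ correspond to continuous $P'$-maps $\tau:I(i,\lambda)_\delta\to\Lambda^j\mathbb C^m\otimes(-1)^\varepsilon\otimes\mathbb C_\nu$, through $(T\alpha)(y)=\tau(y^{-1}\alpha)$ for $y\in G'$. This formula shows that $T$ does not increase supports exactly when $\tau$ is supported at the origin. That means $\tau(\alpha)=(Q(\partial_x)\alpha)(0)$ for a unique polynomial $Q$. By translation invariance, $Q$ is the symbol of $T$.

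Equivariance of $\tau$ under $A$ says that $Q$ is homogeneous of degree $a$. Equivariance under $O(1)$ says that $Q(-\xi)=(-1)^{\varepsilon-\delta}Q(\xi)$. Equivariance under $O(m)$ says that $Q(B\xi)B=BQ(\xi)$.

Since $N'$ is connected, equivariance under $N'$ says that $\tau\circ K_k=0$ for $k\le m$. This can be tested on the forms $\exp(x\cdot\xi)v$, cut off outside a neighbourhood of $0$. For a polynomial $p$ we have $\tau(p(x)\exp(x\cdot\xi)v)=(p(\partial)Q)(\xi)v$. Together with Euler's identity $\sum_l\xi_l\partial_l\partial_kQ=(a-1)\partial_kQ$, this gives (2). ∎

### Hodge duality

The Hodge star $*_n$ commutes with every $\sigma_{kl}$. Each of $*_n$ and $*_m$ commutes with $B\in O(m)$ up to the factor $\det B$. Hence $Q\mapsto *_mQ\,*_n$ is a bijection from the solutions for $(i,j,\lambda,\nu)$ to those for $(n-i,m-j,\lambda,\nu)$. It replaces $j-i$ by $-1-(j-i)$. On monomials one checks that

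$$*_mR=\pm R\iota_n*_n,\qquad *_n\,e(v)=\pm\iota(v)\,*_n,\qquad *_n\,e(v)\iota(w)=\iota(v)e(w)\,*_n ,$$

with signs depending only on the degree. So the bijection carries Cases 1, 3, 3′ and their symbols to Cases 2, 4, 4′ and theirs, up to sign. **From now on we assume $j\ge i$.**

### Equivariant polynomials

Write $\Lambda^p=\Lambda^p\mathbb C^m$, $e=e(\eta)$ and $\iota=\iota(\eta)$. The letters $f,g,h$ denote polynomials in $(s,t)$, graded by $\deg s=2$ and $\deg t=1$.

**Lemma 2.** *Let $p\le j$, and let $H(\eta,t)\in\operatorname{Hom}(\Lambda^p,\Lambda^j)$ be an $O(m)$-equivariant polynomial. Then $H=0$ if $p\le j-2$, $H=ge$ if $p=j-1$, and $H=f+he\iota$ if $p=j$. If $j\in\{0,m\}$, we may take $h=0$.*

*Proof.* It suffices to work at $\eta=(r,0,\dots,0)$, where $H$ commutes with $O(m-1)$. We have $\Lambda^p=U^p\oplus (dx_1\wedge U^{p-1})$, where $U^q$ is the space of $q$-forms in $dx_2,\dots,dx_m$. The nonzero $U^q$ are irreducible and pairwise inequivalent under $O(m-1)$. Indeed, sign changes act on the monomials by distinct characters, and permutations act transitively, up to sign, on the monomials of each degree.

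By Schur's lemma, $H$ is respectively $0$, $ue_1$ or $v+we_1\iota_1$, with polynomials $u,v,w$ in $(r,t)$. We may take $w=0$ if $j\in\{0,m\}$. Reflection in $x_1$ shows that $u$ is odd in $r$ and that $v,w$ are even. Finally $w(0,t)=0$, because $H(0,t)$ commutes with all of $O(m)$. So $u=rg$, $v=f$ and $w=r^2h$. ∎

### The scalar equation

Put $\dot f=\partial f/\partial t$ and $f'=2\,\partial f/\partial s$, so that $\partial_kf=\eta_kf'$ for $k\le m$. Define

$$\theta f=sf'+(m+2-2\nu)f,\qquad Lf=L_\nu f=\ddot f+\theta(f')=\Delta f-2(\nu-1)f'.$$

**Lemma 3.** *(a) For $a\in\mathbb N$, the homogeneous solutions of $L_\nu f=0$ of degree $a$ form the line $\mathbb C\varphi_{\nu-a,\nu}$. Such a solution is determined by its term containing $s^{\lfloor a/2\rfloor}$.*

*(b) If $f\ne0$ is homogeneous and $\dot f=0$, $sf'=(\nu-m)f$, $Lf=0$, then $f$ is constant.*

*Proof.* For even $b$ we have

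$$Ls^{b/2}=b(b+m-2\nu)s^{b/2-1}. \tag{3}$$

(a) Write $f$ as the sum in (1), with unknown $c_k$. By (3), $Lf=0$ is the recursion $c_k=(\mu+a-k-1)c_{k+1}$ for $0\le k<\lfloor a/2\rfloor$.

(b) The first two conditions give $f=cs^{b/2}$ and $\nu=m+b$. Then (3) gives $b(b+m)=0$, so $b=0$. ∎

## 3. The equations

Write $Q(\alpha_0+dx_n\wedge\alpha_1)=Q_0\alpha_0+Q_1\alpha_1$, where $\alpha_0\in\Lambda^i$ and $\alpha_1\in\Lambda^{i-1}$. Since $\sigma_{kn}(\alpha_0+dx_n\wedge\alpha_1)=e_k\alpha_1-dx_n\wedge\iota_k\alpha_0$, equation (2) splits into

$$E_kQ_0-2\dot Q_1\iota_k=0,\qquad E_kQ_1+2\dot Q_0e_k=0, \tag{4}$$

where

$$E_kH=2(\nu-1)\partial_kH-\eta_k\Delta H+2\sum_{l\le m}(\partial_lH)\sigma_{kl}.$$

If $H$ depends only on $\eta$ and is homogeneous of degree $q$, the product rule gives

$$E_k(fH)=f\,E_kH-\eta_k(Lf+2qf')H+2f'H(e_k\iota-e\iota_k). \tag{5}$$

By Lemma 2 we need this only for $H=1$, $e$ and $e\iota$. On $\Lambda^p$, with sums over $l\le m$, the relations $\iota_ke_l+e_l\iota_k=\delta_{kl}$ and $\sum e_l\iota_l=p$ give

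$$\sum e_l\sigma_{kl}=-pe_k,\qquad\sum\iota_l\sigma_{kl}=(p-m)\iota_k,\qquad\sum e_l\iota\,\sigma_{kl}=p\eta_k-(p-1)e_k\iota-e\iota_k ,$$

and $\Delta(e\iota)=2p$. Put $\kappa=\nu-j$. For maps with target $\Lambda^j$ it follows that

$$E_k1=0,\qquad E_ke=2\kappa e_k,\qquad E_k(e\iota)=2\kappa\,e_k\iota+2(\nu+j-m-2)\,e\iota_k .$$

Also $e(e_k\iota-e\iota_k)=-e_ke\iota$ and $e\iota(e_k\iota-e\iota_k)=\eta_ke\iota-s\,e\iota_k$. So (5) yields

$$\begin{aligned}
E_k(f)&=2f'(e_k\iota-e\iota_k)-\eta_kLf,\\
E_k(ge)&=2\kappa g\,e_k-2g'e_ke\iota-\eta_k(Lg+2g')\,e,\\
E_k(he\iota)&=2\kappa h\,(e_k\iota-e\iota_k)-2(\theta h)\,e\iota_k-\eta_k(Lh+2h')\,e\iota .
\end{aligned} \tag{6}$$

Now let $j=i\ge1$. Then $Q_0=f+he\iota$ and $Q_1=ge$, where $f,g,h$ are homogeneous of degrees $a$, $a-1$, $a-2$. Introduce

$$\boxed{\,X=f'+\kappa h,\qquad Y=\dot f+\kappa g,\qquad Z=\dot h-g',\qquad W=\dot g+\theta h.\,}$$

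By (6) and the identity $e\iota e_k=\eta_ke+e_ke\iota$, the two equations (4) become

$$2X(e_k\iota-e\iota_k)-2We\iota_k=\eta_k\big[Lf+(Lh+2h')\,e\iota\big]\quad\text{on }\Lambda^j, \tag{I}$$

$$2Ye_k+2Ze_ke\iota=\eta_k(Lg-2Z)\,e\quad\text{on }\Lambda^{j-1}. \tag{II}$$

To extract scalar equations, set $\eta=(r,0,\dots,0)$ with $r\neq0$. Let $\omega$ denote a monomial of the appropriate degree in $dx_3,\dots,dx_m$, possibly $\omega=1$. Apply (I) with $k=2$ to $dx_1\wedge\omega$ and to $dx_2\wedge\omega$. This gives

$$X=W=0\quad\text{if }j<m. \tag{7}$$

Apply (II) with $k=2$ to $\omega$ and to $dx_1\wedge\omega$, and then with $k=1$ to a monomial in $dx_2,\dots,dx_m$. This gives, in turn,

$$Y=0\ \text{ if }j<m,\qquad Y+sZ=0\ \text{ if }j>1,\qquad sLg=2(Y+sZ). \tag{8}$$

## 4. Proof of the theorem

If $j\ge i+2$, then $Q=0$ by Lemma 2. It remains to treat $j=i$ and $j=i+1$.

### The case $j=i$

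If $a=0$, then $Q$ is a constant multiple of $R$, and (2) holds. If $i=0$, then $Q=f$ and (2) says $Lf=0$, so Lemma 3(a) applies. Assume now that $a\ge1$ and $1\le j\le m$.

**Existence.** Since $\nabla\varphi=(\varphi'\eta,\dot\varphi)$, the symbol in Case 1 has

$$(f,g,h)=(\kappa\varphi,\,-\dot\varphi,\,-\varphi').$$

Clearly $X=Y=Z=0$. The other coefficients in (I) and (II) are

$$W=-L\varphi,\qquad Lf=\kappa L\varphi,\qquad Lg=-\partial_t(L\varphi),\qquad Lh+2h'=-(L\varphi)'.$$

They vanish because $L\varphi=0$. So the symbol solves (2).

Suppose this symbol were zero. Then $Q_1=0$ gives $\dot\varphi=0$. If $j<m$, then $Q_0=0$ gives $\varphi'=0$. If $j=m$, then $e\iota=s$ on $\Lambda^m$, so $Q_0=0$ gives $s\varphi'=\kappa\varphi$, and Lemma 3(b) applies. In both cases $\varphi$ would be constant, contradicting $a\ge1$.

**Uniqueness for $j<m$.** By (7) and (8), every solution has $X=Y=W=0$. We claim that also $Z=0$. For $j>1$ this follows from (8). For $j=1$, (8) gives $Lg=2Z$, and the identities

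$$\kappa Z=\dot X-Y',\qquad Lg=\dot W-\theta Z$$

give $\kappa Z=0$ and $(\theta+2)Z=0$. If $\kappa\neq0$ we are done. If $\kappa=0$, then $\nu=1$, and $\theta+2$ multiplies $s^kt^l$ by $2k+m+2\ne0$. This proves the claim.

The equation $Z=0$, that is $\dot h=g'$, is the condition for a potential to exist. By Euler's identity, $\psi=-(tg+sh)/a$ satisfies $\dot\psi=-g$ and $\psi'=-h$. Now $X=Y=0$ says that $f-\kappa\psi$ is constant. It is homogeneous of degree $a\geq1$, so it is zero. Finally, $W=0$ says that $L\psi=0$. By Lemma 3(a), $\psi$ is a multiple of $\varphi$, as required.

**Uniqueness for $j=m$.** Take $h=0$. On $\Lambda^m$ we have $e_k\iota=e\iota_k=\eta_k$. So (8) and (I) give

$$Lg=0,\qquad\dot f=sg'-\kappa g,\qquad Lf+2\dot g=0. \tag{9}$$

By Lemma 3(a), $g$ lies in a fixed line, and $g$ determines $\dot f$. If $a$ is odd, then $f$ is odd in $t$, so $g$ determines $f$.

If $a$ is even, the solution is determined by the coefficient $u$ of $s^{a/2}$ in $f$ and the coefficient $v$ of $ts^{a/2-1}$ in $g$. Substitute the second equation of (9) into the term $\ddot f$ of the third, and set $t=0$. By (3),

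$$a(a+m-2\nu)\,u+(a+m-\nu)\,v=0.$$

The two coefficients cannot both vanish, since $a\geq1$ and $a+m\ne0$. So for either parity the solution space has dimension at most one. This completes Case 1.

### The case $j=i+1$

By Lemma 2, $Q_1=0$ and $Q_0=ge$, with $g$ homogeneous of degree $a-1$. Suppose $g\ne0$. Equations (4) read

$$E_k(ge)=0\ \text{ on }\Lambda^{j-1},\qquad\dot g\,ee_k=0\ \text{ on }\Lambda^{j-2}. \tag{10}$$

Let $j=1$. The second equation is void. By (6), the first reads $2\kappa g\,e_k=\eta_k(L_{\nu-1}g)\,e$. Since $m\ge2$, it holds for all $k$ exactly when $\kappa=0$ and $L_{\nu-1}g=0$. By Lemma 3(a), this means that $\nu=1$, $-\lambda=a-1\in\mathbb N$ and $g\in\mathbb C\varphi_{\lambda,0}$. This is Case 3′.

Let $j\ge2$. The second equation of (10) gives $\dot g=0$. The first is (II) with $f=h=0$, so (8) holds with $Y=\kappa g$ and $Z=-g'$. Thus $sg'=\kappa g$ and $Lg=0$. If $j<m$, then also $\kappa g=0$, so $g$ is constant. If $j=m$, then $g$ is constant by Lemma 3(b). In both cases $a=1$ and $\kappa=0$, that is, $(\lambda,\nu)=(i,i+1)$. Conversely, for these parameters a constant $g$ solves (10), by (6). This is Case 3, and the theorem is proved. ∎

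## 5. Comparison with the formulas of [KKP1]

This section only translates notation. Let $\gamma(\mu,a)=1$ for odd $a$ and $\gamma(\mu,a)=\mu+a/2$ for even $a$. Read $\varphi_{\lambda,\nu}$ as $0$ when $\nu-\lambda<0$. Termwise differentiation of (1) gives

$$\varphi'=2\varphi_{\lambda+1,\nu-1},\qquad\dot\varphi=2\gamma(\mu,a)\varphi_{\lambda+1,\nu},\qquad\dot\varphi-t\varphi'=2\gamma(\mu-\tfrac12,a)\varphi_{\lambda,\nu-1}.$$

For the last formula, note that $2(\mu+a-k-1)-(a-2k-1)=2\mu+a-1$ does not depend on $k$. The operators $d$ and $d^*$ on $\mathbb R^n$ correspond to $e(\xi)$ and $-\iota(\xi)$.

In Case 1, use $\iota(\nabla\varphi)=\varphi'\iota(\xi)+(\dot\varphi-t\varphi')\iota_n$. Our symbol becomes twice the symbol of

$$\mathbb C^{i,i}_{\lambda,\nu}=\widetilde{\mathbb C}_{\lambda+1,\nu-1}\,dd^*-\gamma(\lambda-\tfrac n2,a)\,\widetilde{\mathbb C}_{\lambda,\nu-1}\,d\iota_n+\tfrac12(\nu-i)\,\widetilde{\mathbb C}_{\lambda,\nu}.$$

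In Case 2, use $\iota(\xi)e(\nabla\varphi)=a\varphi-e(\nabla\varphi)\iota(\xi)$. Our symbol becomes $R[\varphi'e(\xi)\iota(\xi)\iota_n+\dot\varphi\,\iota(\xi)+(\lambda+i-n)\varphi\,\iota_n]$, which is twice the symbol of

$$\mathbb C^{i,i-1}_{\lambda,\nu}=-\widetilde{\mathbb C}_{\lambda+1,\nu-1}\,dd^*\iota_n-\gamma(\lambda-\tfrac{n-1}2,a)\,\widetilde{\mathbb C}_{\lambda+1,\nu}\,d^*+\tfrac12(\lambda+i-n)\,\widetilde{\mathbb C}_{\lambda,\nu}\,\iota_n.$$

These are the operators of [KKP1], and our replacements $\varphi R$ and $\varphi R\iota_n$ are the renormalizations made there. Up to sign, the symbols in Cases 3, 3′, 4 and 4′ are those of

$$\operatorname{Rest}_{x_n=0}\circ\,d,\qquad d_{\mathbb R^{m}}\circ\widetilde{\mathbb C}_{\lambda,0},\qquad\operatorname{Rest}_{x_n=0}\circ\,\iota_nd^*,\qquad d^*_{\mathbb R^{m}}\circ\widetilde{\mathbb C}_{\lambda,0}\,\iota_n ,$$

again as in [KKP1]. (In Case 4′ the arXiv version of [KKP1] prints $\mathbb C^{n,n-1}_{\lambda,0}$, which is zero. The renormalized operator $\widetilde{\mathbb C}_{\lambda,0}\,\iota_n$ is meant, as in [KKP2].)

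## References

[FJS] M. Fischmann, A. Juhl, P. Somberg, *Conformal symmetry breaking differential operators on differential forms*, Mem. Amer. Math. Soc. 268 (2020), no. 1304. arXiv:1605.04517.

[FØS] M. Fischmann, B. Ørsted, P. Somberg, *Bernstein–Sato identities and conformal symmetry breaking operators*, arXiv:1711.01546.

[J] A. Juhl, *Families of conformally covariant differential operators, Q-curvature and holography*, Progr. Math. 275, Birkhäuser, 2009.

[K1] T. Kobayashi, *Residue formula for regular symmetry breaking operators*, arXiv:1709.05035.

[K2] T. Kobayashi, *Stability of branching multiplicities for orthogonal Gelfand pairs*, arXiv:2604.22262.

[KKP1] T. Kobayashi, T. Kubo, M. Pevzner, *Classification of differential symmetry breaking operators for differential forms*, C. R. Acad. Sci. Paris, Ser. I (2016), doi:10.1016/j.crma.2016.04.012. arXiv:1605.05722.

[KKP2] T. Kobayashi, T. Kubo, M. Pevzner, *Conformal symmetry breaking operators for differential forms on spheres*, Lecture Notes in Math. 2170, Springer, 2016. arXiv:1605.09272.

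[KØSS] T. Kobayashi, B. Ørsted, P. Somberg, V. Souček, *Branching laws for Verma modules and applications in parabolic geometry. I*, Adv. Math. 285 (2015), 1796–1852.

[KP] T. Kobayashi, M. Pevzner, *Differential symmetry breaking operators. I, II*, Selecta Math. (N.S.) 22 (2016), 801–845 and 847–911.

[KS] T. Kobayashi, B. Speh, *Symmetry breaking for representations of rank one orthogonal groups II*, Lecture Notes in Math. 2234, Springer, 2018. arXiv:1801.00158.
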